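# The functional Kesten–Stigum theorem under necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mailler and Marckert introduced an increasing family of Galton–Watson processes $Z_n(\lambda)$ indexed by the offspring mean $\lambda>1$. Under Hölder-type bounds on fourth-order moments, they proved that $\lambda\mapsto Z_n(\lambda)/\lambda^n$ converges in probability in the Skorokhod space, and they conjectured almost sure convergence. Assuming only the first moment, we prove a maximal inequality uniform in $\lambda$, and almost sure convergence for all $\lambda$ simultaneously. We give a necessary and sufficient condition for the convergence to be uniform; the classical $X\log X$ condition implies it. We also characterise uniform convergence in $L^p$ for every $p\ge1$, and show that the Seneta–Heyde theorem has no simultaneous version.

## 1. Introduction

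### 1.1 The model

Let $I\subset(1,\infty)$ be a non-degenerate interval. Our only standing assumption is hypothesis (HReg) of [7]:

> $X=(X(\lambda))_{\lambda\in I}$ is càdlàg, non-decreasing and $\{0,1,2,\dots\}$-valued, and $\mathbb EX(\lambda)=\lambda$.

Let $(X_{n,i})_{n\ge0,i\ge1}$ be independent copies of $X$, and set
$$Z_0(\lambda)=1,\qquad Z_{n+1}(\lambda)=\sum_{i\le Z_n(\lambda)}X_{n,i}(\lambda),\qquad W_n(\lambda)=\lambda^{-n}Z_n(\lambda).$$
Write $\mathcal F_n=\sigma(X_{m,i}:m<n,\ i\ge 1)$. Let $S_\lambda=\{Z_n(\lambda)\ge1\text{ for all }n\}$ and $q_\lambda=1-\mathbb P(S_\lambda)<1$. Put
$$\ell_j(\lambda)=\mathbb E\big[X(\lambda)(\log^+X(\lambda))^j\big]\quad(j=1,2),\qquad I_0=\{\lambda\in I:\ell_1(\lambda)<\infty\}.$$
By monotonicity, $I_0$ is an initial segment of $I$, possibly empty. Throughout, $[a,b]\subset I$ with $a<b$, and $\|\cdot\|$ is the supremum norm on $[a,b]$.

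### 1.2 Known results

For **fixed** $\lambda$, the martingale $W_n(\lambda)$ converges a.s. to a limit $W(\lambda)$. We use two classical theorems.

* **Kesten–Stigum [5].** If $\lambda\in I_0$, then $\mathbb EW(\lambda)=1$ and $W(\lambda)>0$ a.s. on $S_\lambda$. Otherwise $W(\lambda)=0$ a.s.
* **Seneta–Heyde [8, 4].** There are always constants $c_n(\lambda)$, with $c_{n+1}(\lambda)/c_n(\lambda)\to\lambda$, such that $Z_n(\lambda)/c_n(\lambda)$ has a limit in $(0,\infty)$ a.s. on $S_\lambda$.

To my knowledge, the best functional result is that of Mailler and Marckert [7, Theorem 1.7]. Their hypothesis (HMom), in the form given in [7, Lemma 1.5], is that for some $\kappa>1/2$, locally uniformly in $\lambda_1\le\lambda_2\le\lambda_3$,
$$\mathbb E\big[(X(\lambda_2)-X(\lambda_1))^2(X(\lambda_3)-X(\lambda_2))^2\big]\le C(\lambda_3-\lambda_1)^{2\kappa},$$
$$\mathbb E\big[(X(\lambda_3)-X(\lambda_2))X(\lambda_3)^3\big]\le C(\lambda_3-\lambda_2)^{\kappa}.$$
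They prove that $W_n$ then converges **in probability** in the Skorokhod space $D[a,b]$, and they identify the limit by a fixed point equation. In [7, Remark 1.8] they conjecture almost sure convergence, possibly under further assumptions, and suggest that (HMom) is not optimal.

Biggins [2] proved uniform convergence in the parameter for branching random walk martingales. His method uses analyticity, which is unavailable here because $W_n$ has jumps.

### 1.3 New results

**Theorem 1 (maximal inequality).** There is a constant $C$, depending only on $a$ and $b$, such that
$$\mathbb P\Big(\sup_{n\ge0}\ \sup_{\lambda\in[a,b]}W_n(\lambda)>K\Big)\le\frac CK\qquad(K\ge1).$$

If $I_0\ne I$ and $I_0$ has a largest element, call that element the *break point*. Otherwise there is no break point.

**Theorem 2 (functional Kesten–Stigum theorem).**

**(a)** Almost surely, $W(\lambda)=\lim_nW_n(\lambda)$ exists and is finite for every $\lambda\in I$, and
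$$\{\lambda\in I:W(\lambda)>0\}=\{\lambda\in I_0:S_\lambda\text{ occurs}\}.$$

**(b)** The following are equivalent:

1. $\|W_n-W\|\to0$ almost surely;
2. $(W_n)$ is tight in $D[a,b]$ with the Skorokhod $J_1$ topology;
3. $[a,b)$ contains no break point.

In particular, they hold whenever $\mathbb E[X(b)\log^+X(b)]<\infty$.

**(c)** For $\lambda_1\le\dots\le\lambda_d$ in $I_0$, the law of $(W(\lambda_j))_{j\le d}$ is the unique law on $[0,\infty)^d$ with mean $(1,\dots,1)$ that solves
$$(V_j)_{j\le d}\overset{d}{=}\Big(\lambda_j^{-1}\sum_{i\le X(\lambda_j)}V_j^{(i)}\Big)_{j\le d}.\tag{1}$$
Here the $V^{(i)}$ are independent copies of $V$, independent of $X$.

Under (HMom) the increments of $X$ have finite fourth moments, so there is no break point. Theorem 2 therefore proves the conjecture of [7], in the stronger uniform topology. Its hypothesis is necessary even for convergence in distribution.

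Uniform convergence in mean requires a second logarithm.

**Theorem 3 (convergence in mean).**

**(a)** The following are equivalent:

1. $\mathbb E\|W_n-W\|\to0$;
2. $\mathbb E\sup_n\|W_n\|<\infty$;
3. $\ell_1(b)<\infty$ and $\int_a^b\ell_2(\lambda)\,d\lambda<\infty$.

**(b)** For $p>1$, $\mathbb E\|W_n-W\|^p\to0$ if and only if $\mathbb EX(b)^p<\infty$. In that case
$$\big(\mathbb E\|W_n-W\|^p\big)^{1/p}=O(a^{-\gamma n}),\qquad\gamma=\min(1-1/p,\,1/2).$$

**Theorem 4 (no simultaneous Seneta–Heyde theorem).** Suppose $\ell_1(a)=\infty$. Almost surely on $S_a$, the set
$$\{\lambda\in[a,b]:\limsup_nZ_{n+1}(\lambda)/Z_n(\lambda)=\infty\}$$
contains a dense $G_\delta$ subset of $[a,b]$.

At these random parameters, $Z_n(\lambda)/c_n(\lambda)$ has no limit in $(0,\infty)$, whichever Seneta–Heyde constants are used.

**Examples.** Let $h:(0,\infty)\to\{1,2,\dots\}$ be measurable. Take a Poisson point process of intensity $ds/h(s)$, and let $X(\lambda)$ be the sum of $h(s)$ over its points $s\le\lambda$. Then $\mathbb EX(\lambda)=\lambda$. By the Mecke formula, $\ell_j(\lambda)=\int_0^\lambda\mathbb E\log^j(X(\lambda)+h(s))\,ds$, which is finite exactly when $\int_0^\lambda\log^jh<\infty$.

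* For $h(s)=\lceil e^{1/\sqrt s}\rceil$, uniform convergence holds almost surely but not in mean.
* For $h(s)=\lceil e^{1/|s-2|}\rceil$, $s\neq 2$, we have $I_0=(1,2)$. Convergence is uniform across the transition at $2$.
* If the last function is replaced by $1$ on $(0,2]$, then $2$ is a break point.

**Method.** Monotonicity lets us bound a supremum over $\lambda$ in generation $n$ by an integral over $\lambda$, at the cost of a factor $n$. Lemma 6 shows that, after stopping, the squared contributions of large families can absorb this factor with no moment assumption. Section 4 passes from squares to sums by showing that a single parameter rarely receives two large contributions. Truncation at exponential levels is classical (see [1]), as is size-biasing (see [6]).

In Sections 2–4, $C$ denotes constants depending only on $a$ and $b$, and $C_p$ may also depend on $p$. We often use the following elementary fact. For fixed $c>0$, $\rho>1$, $n_1\ge0$ and $j\in\{1,2\}$,
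$$\sum_{n\ge n_1}(n+1)^{j-1}(x-c\rho^n)_+\asymp x(\log x)^j\qquad(x\to\infty).\tag{2}$$

## 2. Truncation and small families

Let $t_n:[a,b]\to(0,\infty)$ be deterministic, continuous and non-decreasing; we also allow $t_n\equiv\infty$. Define
$$r_n(\lambda)=\lambda^{-1}\mathbb E(X(\lambda)-t_n(\lambda))_+\in[0,1],$$
$$D_n(\lambda)=\lambda^{-n-1}\sum_{i\le Z_n(\lambda)}\Big(X_{n,i}(\lambda)\wedge t_n(\lambda)-\mathbb E[X(\lambda)\wedge t_n(\lambda)]\Big),$$
$$J_n(\lambda)=\lambda^{-n-1}\sum_{i\le Z_n(\lambda)}(X_{n,i}(\lambda)-t_n(\lambda))_+.$$
Then
$$W_{n+1}=(1-r_n)W_n+D_n+J_n.\tag{3}$$

To bound $D_n$ we use a standard symmetrisation argument from empirical process theory (cf. [9]).

**Lemma 5.** Let $p>1$. Let $g_1,\dots,g_m$ be independent, non-negative, non-decreasing càdlàg processes on $[c,d]$ with $\mathbb Eg_i(d)<\infty$. Then
$$\mathbb E\sup_{[c,d]}\Big|\sum_i(g_i-\mathbb Eg_i)\Big|^p\le C_p\,\mathbb E\Big(\sum_ig_i(d)^2\Big)^{p/2}.$$

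*Proof.* By symmetrisation, the left side is at most $2^p\,\mathbb E\sup|\sum_i\sigma_ig_i|^p$, where the $\sigma_i$ are independent random signs.

Condition on the $g_i$. Write $g_i(\lambda)=g_i(d)\,\mathbb P(s_i\le\lambda)$ for random points $s_i\in[c,d]$ independent of the signs. By Jensen's inequality, it suffices to bound
$$\mathbb E\sup_\lambda\Big|\sum_i\sigma_ig_i(d)\mathbf 1_{\{s_i\le\lambda\}}\Big|^p.$$
Given the $s_i$, these sums are partial sums of the variables $\sigma_ig_i(d)$ in a fixed order. Doob's and Khintchine's inequalities finish the proof. ∎

Fix $n$ and let $\mu_j=a+j(b-a)/(n+1)$. On $[\mu_{j-1},\mu_j]$ we have $\lambda^{-n-1}\le e^{b-a}\mu_j^{-n-1}$. On each such interval apply Lemma 5, conditionally on $\mathcal F_n$, to $g_i=\mathbf 1_{\{i\le Z_n\}}(X_{n,i}\wedge t_n)$. This gives
$$\mathbb E\|D_n\|^p\le C_p\sum_{j=1}^{n+1}\mu_j^{-(n+1)p}\,\mathbb E\Big(\sum_{i\le Z_n(\mu_j)}\big(X_{n,i}(\mu_j)\wedge t_n(\mu_j)\big)^2\Big)^{p/2}.\tag{4}$$
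Since $(x\wedge t)^2\le tx$, the case $p=2$ yields
$$\mathbb E\|D_n\|^2\le C(n+1)\max_{\mu\in[a,b]}\mu^{-n-1}t_n(\mu).\tag{5}$$

## 3. Large families at a fixed parameter

Fix $K\ge1$ and define
$$T=T_K=\inf\{n:\|W_n\|>K\},\qquad\xi_{n,i}(\mu)=\frac{X_{n,i}(\mu)}{K\mu^{n+1}},\qquad\theta_k=2^{-4k-7}.$$
Choose $k_0=k_0(a)\ge2$ such that $a^{2^{k-1}}\theta_k\ge1$ for all $k\ge k_0$. Define the bounded, $\mathcal F_{2^{k+1}}$-measurable variables
$$B_k(\mu)=\sum_{2^k\le n<2^{k+1}}\mathbf 1_{\{T>n\}}\sum_{i\le Z_n(\mu)}(\xi_{n,i}(\mu)\wedge1)\,\mathbf 1_{\{\xi_{n,i}(\mu)>\theta_k\}}.$$

**Lemma 6.** For every $\mu\in[a,b]$ and every integer $N\ge0$,
$$\sum_{k\ge k_0,\ 2^k\ge4N}2^k\,\mathbb E\big[B_k(\mu)^2\mid\mathcal F_N\big]\le C\,\mathbf 1_{\{T>N\}}\frac{W_N(\mu)}K\le C.$$

*Proof.* We omit the argument $\mu$. Let $\hat X\ge1$ have the size-biased law $\mathbb P(\hat X=x)=x\,\mathbb P(X=x)/\mu$. For $n\in\mathbb Z$ put
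$$\zeta_n=\frac{\hat X}{K\mu^{n+1}},\qquad\epsilon_n=\mathbb P(\zeta_n>1).$$
The sequence $\epsilon_n$ is non-increasing. Let $Y_n=\mathbf 1_{\{T>n\}}W_n/K\in[0,1]$, and let $y_n=\mathbb E[Y_n\mid\mathcal F_N]$ for $n\ge N$. For $\phi\ge0$ with $\phi(0)=0$,
$$\mathbb E\Big[\mathbf 1_{\{T>n\}}\sum_{i\le Z_n}\phi(\xi_{n,i})\,\Big|\,\mathcal F_n\Big]=Y_n\,\mathbb E\big[\phi(\zeta_n)/\zeta_n\big].\tag{6}$$

*Step 1: loss of mass.* On $\{T>n+1\}$ we have $\sum_{i\le Z_n}\xi_{n,i}=W_{n+1}/K\le1$, so each summand is at most $1$. Hence (6) with $\phi(x)=x\mathbf 1_{\{x\le1\}}$ gives
$$y_{n+1}\le(1-\epsilon_n)y_n.\tag{7}$$
Thus $(y_n)$ is non-increasing and $\sum_{n\ge N}y_n\epsilon_n\le y_N$. For $j\ge0$ it follows that
$$\sum_{n\ge N}y_n\epsilon_{n-j}\le jy_N+\sum_{n\ge N+j}y_{n-j}\epsilon_{n-j}\le(j+1)y_N.\tag{8}$$

*Step 2: the martingale part.* Let $v_n=\mathbb E\min(\zeta_n,1/\zeta_n)$. Since $\zeta_{n+1}=\zeta_n/\mu$, summing geometric series gives
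$$\sum_{n\ge m}\min(\zeta_n,1/\zeta_n)\le C\min(\zeta_m,1)\le C\sum_{j\ge0}\mu^{1-j}\mathbf 1_{\{\zeta_{m-j}>1\}}.$$
For the last inequality, consider the least $j\ge0$ with $\mu^j\zeta_m>1$. Taking expectations, and using the monotonicity of $(y_n)$ and (8), we get
$$\sum_{n\ge N}(n-N+1)y_nv_n\le\sum_{m\ge N}y_m\sum_{n\ge m}v_n\le C\sum_{j\ge0}\mu^{1-j}(j+1)y_N\le Cy_N.\tag{9}$$

By (6), the compensator of the sum over $n$ defining $B_k$ is
$$A_k=\sum_{2^k\le n<2^{k+1}}Y_n\alpha_{n,k},\qquad\alpha_{n,k}=\mathbb E\big[\min(1,1/\zeta_n);\ \zeta_n>\theta_k\big].$$
Given $\mathcal F_n$, the $n$th term of $B_k$ is a sum of independent variables. By (6) with $\phi(x)=(x\wedge1)^2$, its conditional variance is at most $Y_nv_n$. Orthogonality of martingale differences gives
$$\mathbb E[(B_k-A_k)^2\mid\mathcal F_N]\le\sum_{2^k\le n<2^{k+1}}y_nv_n.$$
If $n\ge2^k\ge4N$, then $2^k\le2(n-N+1)$. So (9) implies
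$$\sum_{k\ge k_0,\ 2^k\ge4N}2^k\,\mathbb E[(B_k-A_k)^2\mid\mathcal F_N]\le Cy_N.\tag{10}$$

*Step 3: the compensator.* Let $k\ge k_0$ with $2^k\ge4N$, and put $\eta=\epsilon_{2^{k-1}}$. At most $Ck$ indices $n$ satisfy $\theta_k<\zeta_n\le1$. The sum of $1/\zeta_n$ over the indices with $\zeta_n>1$ is at most $C$. Therefore
$$\sum_{n\ge2^k}\alpha_{n,k}\le Ck\,\mathbb P(\zeta_{2^k}>\theta_k)\le Ck\eta,$$
where the last inequality uses the choice of $k_0$. Hence $A_k\le Ck\eta$ and $\mathbb E[A_k\mid\mathcal F_N]\le Ck\eta\,y_{2^k}$.

There are at least $2^{k-2}$ indices $n\in[N,2^{k-1})$, and $\epsilon_n\ge\eta$ for each of them. By (7), $y_{2^k}\le e^{-\eta2^{k-2}}y_N$. Since $x^2e^{-x}\le1$ for $x\ge0$,
$$\mathbb E[A_k^2\mid\mathcal F_N]\le Ck^2\eta^2e^{-\eta2^{k-2}}y_N\le Ck^24^{-k}y_N.$$
Multiply by $2^k$, sum over $k$, and combine with (10). As $y_N=Y_N$, this proves the lemma. ∎

## 4. Uniform bounds and proof of Theorem 1

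In this section and the next, take
$$t_n(\lambda)=K\lambda^{n+1}(n+1)^{-4}.$$
By (5), $\mathbb E\|D_n\|^2\le CK(n+1)^{-3}$. Minkowski's inequality gives
$$\mathbb E\Big(\sum_{n\ge0}\|D_n\|\Big)^2\le CK.\tag{11}$$

For $k\ge k_0$ put
$$\beta_k(\lambda)=\sum_{2^k\le n<2^{k+1}}\mathbf 1_{\{T>n\}}\min\big(1,J_n(\lambda)/K\big).$$

**Lemma 7.** Almost surely, $\|\sum_{k\ge j}\beta_k\|\to0$ as $j\to\infty$. Moreover,
$$\mathbb P\Big(\Big\|\sum_{k\ge k_0}\beta_k\Big\|>\frac13\Big)\le\frac CK.$$

*Proof.* Note that
$$J_n(\lambda)/K=\sum_{i\le Z_n(\lambda)}\big(\xi_{n,i}(\lambda)-(n+1)^{-4}\big)_+.$$
Let $2^k\le n<2^{k+1}$ and $\mu\in[\lambda,\lambda+2^{-k}]\cap[a,b]$. Then $(\mu/\lambda)^{n+1}\le e^2<8$, so $\xi_{n,i}(\lambda)\le8\xi_{n,i}(\mu)$. Also $Z_n(\lambda)\le Z_n(\mu)$ and $(n+1)^{-4}\ge8\theta_k$. Since $x\mapsto x\wedge1$ is subadditive,
$$\beta_k(\lambda)\le8B_k(\mu).$$

Let $\nu$ be Lebesgue measure on $[a,b]$ plus a unit mass at $b$. For every $\lambda\in[a,b]$ and $l\ge 0$, the set $[\lambda,\lambda+2^{-l}]\cap[a,b]$ has $\nu$-measure at least $2^{-l}$. Consequently, for $l\ge k$,
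$$\|\beta_k\|^2\le C2^k\int B_k^2\,d\nu,\qquad\|\beta_k\beta_l\|^2\le C2^l\int B_k^2B_l^2\,d\nu.$$
Set
$$U_j=\Big(\sum_{k\ge j}\|\beta_k\|^2\Big)^{1/2},\qquad Q_k=\Big(\sum_{l\ge k+3}\|\beta_k\beta_l\|^2\Big)^{1/4}.$$
Lemma 6 with $N=0$ gives $\mathbb EU_{k_0}^2\le C/K$. Applying it first with $N=2^{k+1}$ and then with $N=0$ gives
$$\mathbb EQ_k^4\le C\int\mathbb E\Big[B_k^2\sum_{l\ge k+3}2^l\,\mathbb E[B_l^2\mid\mathcal F_{2^{k+1}}]\Big]d\nu\le C\int\mathbb EB_k^2\,d\nu\le\frac{C2^{-k}}K.$$
By Minkowski's inequality, $\mathbb E(\sum_{k\ge k_0}Q_k)^4\le C/K$.

Work on the almost sure event $\{U_{k_0}<\infty\}$. For any $\lambda\in[a,b]$, let $m_k=\sup_{l\ge k}\beta_l(\lambda)\le U_k$. Then
$$\beta_k(\lambda)\le\min(\beta_k(\lambda),m_{k+3})+(m_k-m_{k+3}).$$
The minimum is at most $(\beta_k(\lambda)m_{k+3})^{1/2}\le Q_k$. Summing over $k\ge j$ and telescoping, we obtain
$$\Big\|\sum_{k\ge j}\beta_k\Big\|\le\sum_{k\ge j}Q_k+3U_j.$$
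The right side tends to $0$ a.s. as $j\to\infty$. For $j=k_0$, Markov's inequality gives the probability bound. ∎

**Proof of Theorem 1.** Let $n_0=2^{k_0}$. Since $\|W_n\|\le a^{-n}Z_n(b)$, we have $\mathbb E\max_{n\le n_0}\|W_n\|\le C$. By this bound, (11) and Lemma 7, with probability at least $1-C/K$,
$$\max_{n\le n_0}\|W_n\|\le\frac K3,\qquad\sum_n\|D_n\|\le\frac K3,\qquad\Big\|\sum_{k\ge k_0}\beta_k\Big\|\le\frac13.$$
On this event $T>n_0$. Each minimum appearing in the $\beta_k$ with $n<T$ is less than $1$, so $\sum_{n_0\le n<T}J_n\le K/3$ on $[a,b]$. If $T$ were finite, (3) would give
$$W_T\le W_{n_0}+\sum_{n_0\le n<T}(|D_n|+J_n)\le K\quad\text{on }[a,b],$$
contradicting the definition of $T$. Hence $\mathbb P(T<\infty)\le C/K$. ∎

## 5. Proof of Theorem 2

By Theorem 1, almost surely $T_K=\infty$ for some integer $K$. To prove the almost sure convergence statements, we may therefore fix $K$ and work on $\{T_K=\infty\}$. On this event, (11) and Lemma 7 give
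$$\Gamma_n:=\Big\|\sum_{j\ge n}(|D_j|+J_j)\Big\|\longrightarrow0\quad\text{a.s.}$$
Define the deterministic functions
$$\pi_{n,m}=\prod_{n\le j<m}(1-r_j),\qquad n\le m\le\infty.$$
Iterating (3) yields
$$\|W_m-\pi_{n,m}W_n\|\le\Gamma_n\qquad(n\le m<\infty).\tag{12}$$

**Simultaneous convergence.** As $m\to\infty$, $\pi_{n,m}$ decreases pointwise to $\pi_{n,\infty}$. By (12),
$$\limsup_mW_m(\lambda)-\liminf_mW_m(\lambda)\le2\Gamma_n$$
for all $\lambda\in[a,b]$ and all $n$. Thus $W(\lambda)\le K$ exists for every $\lambda\in[a,b]$, and
$$\|W-\pi_{n,\infty}W_n\|\le\Gamma_n.\tag{13}$$

For some $c>0$ we have $ca^{n/2}\le t_n\le Kb^{n+1}$. If $\lambda\notin I_0$, then (2) gives $\sum_jr_j(\lambda)=\infty$, so $\pi_{n,\infty}(\lambda)=0$ for every $n$. By (13), $W$ vanishes on $[a,b]\setminus I_0$.

Covering $I$ by countably many compact intervals proves (a), except for positivity on $I_0$, which is proved after (b).

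**Part (b), 3 ⇒ 1.** Each $r_j$ is continuous, because $\mathbb E|X(\lambda)-X(\mu)|=|\lambda-\mu|$. Thus $\pi_{n,\infty}$ is non-negative and upper semicontinuous. It is therefore continuous at each of its zeros, and in particular at each point of $[a,b]\setminus I_0$.

Suppose $b'\in I_0\cap[a,b]$. On $[a,b']$ we have $r_j\le\mathbb E(X(b')-ca^{j/2})_+$, which is summable by (2). So the restriction of $\pi_{n,\infty}$ to $[a,b']$ is continuous. If $[a,b)$ contains no break point, every point of $I_0\cap[a,b]$ has such an interval $[a,b']$ as a neighbourhood in $[a,b]$. Hence $\pi_{n,\infty}$ is continuous on $[a,b]$.

By Dini's theorem, $\|\pi_{n,m}-\pi_{n,\infty}\|\to0$ as $m\to\infty$. By (12) and (13),
$$\|W_m-W\|\le2\Gamma_n+K\|\pi_{n,m}-\pi_{n,\infty}\|.$$
Let $m\to\infty$ and then $n\to\infty$.

**1 ⇒ 2.** A uniform limit of càdlàg functions is càdlàg, and uniform convergence implies Skorokhod convergence. So $W_n$ converges in law in the Polish space $D[a,b]$, and is tight.

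**2 ⇒ 3.** For $f\in D[a,b]$, put
$$w''(f,\delta)=\sup_{x\le y\le z\le x+\delta}\min\big(|f(y)-f(x)|,\,|f(z)-f(y)|\big),$$
with $x,y,z\in[a,b]$. Tightness implies that $\lim_{\delta\downarrow0}\limsup_n\mathbb P(w''(W_n,\delta)>\varepsilon)=0$ for every $\varepsilon>0$ [3, Sections 12–13].

Suppose $\lambda_*\in[a,b)$ is a break point, and let $0<\delta<b-\lambda_*$. Almost surely, $W_n(\lambda_*)\to W(\lambda_*)$ and $W_n(\lambda_*+\delta)\to0$. The function $W_n$ has no negative jumps, so when it descends it takes all intermediate values. Hence
$$\liminf_nw''(W_n,\delta)\ge W(\lambda_*)/2\quad\text{a.s.}$$
Since $\mathbb EW(\lambda_*)=1$, Fatou's lemma shows that the tightness condition fails.

**Positivity in (a).** Clearly $W(\lambda)=0$ if $S_\lambda$ fails. If $I_0$ has at most one point, the converse is the classical theorem. Otherwise it suffices to show that, for $[a,b]\subset I_0$,
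$$\inf\{W(\lambda):\lambda\in[a,b],\ S_\lambda\text{ occurs}\}>0\quad\text{a.s.},\tag{14}$$
where $\inf\emptyset=\infty$.

Fix $\lambda_0\in[a,b]$. The process $X$ is a.s. continuous at $\lambda_0$, since it is monotone with continuous mean. So is each $W_n$, and by (b) so is $W$ restricted to $[a,b]$. As $\mathbb P(W(\lambda_0)>0)>0$, there is a deterministic, relatively open neighbourhood $O$ of $\lambda_0$ with $\mathbb P(\inf_OW>0)>0$.

Let $Z^{[n]}$ and $W^{[n]}$ be built, starting from one individual, from the shifted array $(X_{n+m,i})_{m\ge0,i\ge1}$. The rows of the array are i.i.d. By the ergodic theorem, almost surely $\inf_OW^{[n]}>0$ for some $n$.

If $Z_n(\lambda)\ge1$, induction on $m$ gives $Z_{n+m}(\lambda)\ge Z_m^{[n]}(\lambda)$. Hence $W(\lambda)\ge b^{-n}W^{[n]}(\lambda)$ whenever $S_\lambda$ occurs. Covering $[a,b]$ by finitely many sets $O$ proves (14).

**Part (c).** Let $\Psi$ map the law of $V$ to the law of the right side of (1). This map is weakly continuous. We claim that $\Psi^n$ maps the law of $V$ to that of
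$$\Big(\lambda_j^{-n}\sum_{i\le Z_n(\lambda_j)}V_j^{(i)}\Big)_{j\le d},\tag{15}$$
with the $V^{(i)}$ independent of the array. This follows by induction from $\Psi^{n+1}=\Psi^n\circ\Psi$. Indeed, the index sets
$$\{(i,l):i\le Z_n(\lambda_j),\ l\le X_{n,i}(\lambda_j)\}$$
increase with $j$ and have cardinalities $Z_{n+1}(\lambda_j)$, so they can be relabelled simultaneously as initial segments.

If $V$ has mean $(1,\dots,1)$, the strong law of large numbers shows that (15) converges a.s. to $(W(\lambda_j))_{j\le d}$. The law of this vector is therefore a fixed point of $\Psi$, and every fixed point with that mean equals it. Its own mean is $(1,\dots,1)$ by the Kesten–Stigum theorem. ∎

## 6. Proof of Theorem 3

Write $M=\sup_n\|W_n\|$. From now on, constants may depend on the law of $X$.

**Part (a), 3 ⇒ 2.** Use (3) with $t_n\equiv a^{n/2}$. By (5), $\sum_n\mathbb E\|D_n\|<\infty$. The function $\lambda^{n+1}J_n(\lambda)$ is non-decreasing, and
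$$\lambda^{-n-1}=b^{-n-1}+(n+1)\int_\lambda^b\mu^{-n-2}\,d\mu.$$
Therefore
$$\|J_n\|\le J_n(b)+(n+1)\int_a^bJ_n(\mu)\,d\mu.$$
Since $\mathbb EJ_n(\mu)\le\mathbb E(X(\mu)-a^{n/2})_+$, (2) gives
$$\sum_n\mathbb E\|J_n\|\le C\Big(1+\ell_1(b)+\int_a^b\ell_2\Big)<\infty.$$
Finally, $M\le1+\sum_n(\|D_n\|+\|J_n\|)$.

**2 ⇒ 1.** The martingale $W_n(b)$ is uniformly integrable, so $\ell_1(b)<\infty$ by the Kesten–Stigum theorem. Apply Theorem 2(b) and dominated convergence.

**1 ⇒ 2.** Since $\mathbb E\|W_n\|\le(b/a)^n$, condition 1 gives $\mathbb E\|W\|<\infty$ and $\mathbb EW(\lambda)=1$ on $[a,b]$. Let $\overline W_k(\lambda)$ be the average of $k$ independent copies of $W(\lambda)$. These averages have mean $1$. By convexity, they are uniformly integrable over $k\ge1$ and $\lambda\in[a,b]$. Hence
$$c:=\inf_{k,\lambda}\mathbb P(\overline W_k(\lambda)>1/2)>0.$$

On $\{T_t=n\}$, right-continuity lets us choose an $\mathcal F_n$-measurable $\lambda\in(\mathbb Q\cap[a,b])\cup\{b\}$ with $W_n(\lambda)>t$. By the branching property, given $\mathcal F_n$, the variable $W(\lambda)/W_n(\lambda)$ has the law of $\overline W_k(\lambda)$ with $k=Z_n(\lambda)$. Summing over $n$ gives
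$$\mathbb P(\|W\|>t/2)\ge c\,\mathbb P(M>t)\qquad(t\ge1).$$
Thus $\mathbb EM<\infty$.

**2 ⇒ 3.** We have already seen that $\ell_1(b)<\infty$. On $S_a$ we have $W_n\ge b^{-n}$. Together with (14) and uniform convergence, this shows that for some $\delta>0$ and $u_0<\infty$ the event
$$G=\{\delta\le W_n(\lambda)\le u_0\text{ for all }n\ge0,\ \lambda\in[a,b]\}$$
has positive probability. Define independent variables
$$R_{n,i}=\sup\{\lambda^{-n-1}X_{n,i}(\lambda):\lambda\in[a,b],\ i\le\delta\lambda^n\},\qquad\sup\emptyset=0.$$

Let $t\ge u_0$. The event $\{T_t>n,\ \inf_{[a,b]}W_n\ge\delta\}$ belongs to $\mathcal F_n$ and contains $G$. If it occurs and $\max_iR_{n,i}>t$, then $T_t=n+1$. Hence
$$\mathbb P(M>t)\ge\mathbb P(G)\sum_n\mathbb P\big(\max_iR_{n,i}>t\big).$$
Choose $u\ge u_0$ with $\mathbb P(M>u)\le\mathbb P(G)/2$. For $t\ge u$, each probability in the sum is at most $1/2$. Decomposing according to the first $i$ with $R_{n,i}>t$ then gives
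$$\mathbb P\big(\max_iR_{n,i}>t\big)\ge\frac12\sum_i\mathbb P(R_{n,i}>t).$$
Integrating over $t\ge u$, we obtain $\sum_{n,i}\mathbb E(R_{n,i}-u)_+<\infty$.

Suppose $\delta a^n\ge1$. For $i=\lfloor\delta\lambda^n\rfloor$ we have $R_{n,i}\ge\lambda^{-n-1}X_{n,i}(\lambda)$. Each set $\{\lambda:\lfloor\delta\lambda^n\rfloor=i\}$ has mass at most $1$ under the measure $\delta n\lambda^{n-1}d\lambda$. Therefore
$$\begin{aligned}\sum_i\mathbb E(R_{n,i}-u)_+&\ge\int_a^b\mathbb E(\lambda^{-n-1}X(\lambda)-u)_+\,\delta n\lambda^{n-1}\,d\lambda\\&\ge\frac{\delta n}{b^2}\int_a^b\mathbb E(X(\lambda)-ub^{n+1})_+\,d\lambda.\end{aligned}$$
Summing over these $n$ and using (2) gives $\int_a^b\ell_2<\infty$.

**Part (b).** Assume $\mathbb EX(b)^p<\infty$. Take $t_n\equiv\infty$, so that $D_n=W_{n+1}-W_n$. Let $s=\max(1,p/2)$, so that $p-s=p\gamma$. For $x_i\ge0$ and $z\ge 1$,
$$\Big(\sum_{i\le z}x_i^2\Big)^{p/2}\le z^{s-1}\sum_{i\le z}x_i^p.$$
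Thus (4) gives
$$\mathbb E\|W_{n+1}-W_n\|^p\le C_p\,\mathbb EX(b)^p\Big(\sup_{m\ge 0,\ \mu\in[a,b]}\mathbb EW_m(\mu)^s\Big)\sum_{j=1}^{n+1}\mu_j^{-np\gamma}.$$
For $n\ge1$ we have $(\mu_j/\mu_{j-1})^n\ge1+(b-a)/(2b)$. The last sum is therefore at most $C_pa^{-np\gamma}$.

If the supremum is finite, summing the increments in $L^p$ proves the stated rate and shows that $\sup_n\mathbb E\|W_n\|^p<\infty$. For $p\le2$ the supremum equals $1$. For $p>2$ it is finite by the result for $p/2$. Induction on $\lceil\log_2p\rceil$ completes the argument.

Conversely, if $\mathbb E\|W_n-W\|^p\to0$, then $W_{n+1}(b)-W_n(b)\in L^p$ for some $n$. Conditioning on a positive value of $Z_n(b)$ gives $X(b)\in L^p$. ∎

## 7. Proof of Theorem 4

It suffices to prove the following for each integer $R\ge1$:

> $(*)$ Almost surely on $S_a$, for infinitely many $n$ there is $\lambda\in[a,b]$ with $Z_{n+1}(\lambda)>RZ_n(\lambda)$.

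Indeed, $(*)$ then applies to every subinterval $[a',b']$ with rational endpoints, since $\ell_1(a')=\infty$ and $S_a\subset S_{a'}$. The $Z_n$ are right-continuous step functions. So a.s. on $S_a$, for all $N$ and $R$, the set
$$\{\lambda:Z_{n+1}(\lambda)>RZ_n(\lambda)\text{ for some }n\ge N\}$$
has dense interior in $[a,b]$. Baire's theorem then gives Theorem 4.

*Step 1: a parameter with a prescribed population size.* Fix $a<c<d<b$ and $0<\varepsilon<1-q_a$, and put $s=1-\varepsilon$. Let $f_{\lambda,n}(x)=\mathbb Ex^{Z_n(\lambda)}$. This is the $n$th iterate of $f_{\lambda,1}$, and it is continuous in $\lambda$.

Since $q_\lambda\le q_a<s<1$, we have $f_{\lambda,j}(s)\downarrow q_\lambda$ and $f_{\lambda,j}(0)\uparrow q_\lambda$ as $j\to\infty$. By Dini's theorem there is $j$ such that
$$f_{\lambda,j}(s)-f_{\lambda,j}(0)\le\varepsilon\qquad\text{for all }\lambda\in[a,b].$$

Put $L=2b^j$, and consider integers $i\in[c^n,d^n]$. We have
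$$f_{a,n}\Big(1-\frac1{Li}\Big)\ge1-\Big(\frac ac\Big)^n\to1,\qquad f_{b,n}\Big(1-\frac1{Li}\Big)\le\mathbb Ee^{-Z_n(b)/(Ld^n)}\to q_b<s.$$
The last limit holds because $Z_n(b)^{1/n}\to b$ a.s. on $S_b$, by the Seneta–Heyde theorem. So there is $n_1\ge j$ such that, for all $n\ge n_1$ and all such $i$, some deterministic $\lambda=\lambda(n,i)\in[a,b]$ satisfies
$$f_{\lambda,n}\Big(1-\frac1{Li}\Big)=s.$$

For this $\lambda$,
$$(1-e^{-1})\,\mathbb P(Z_n(\lambda)>Li)\le1-s=\varepsilon.$$
Also $f_{\lambda,j}(1-\frac1{Li})\ge1-\frac{b^j}{Li}=1-\frac1{2i}$. Iterates commute, so $f_{\lambda,n}(1-\frac1{2i})\le f_{\lambda,j}(s)$. Hence
$$\tfrac12\,\mathbb P(0<Z_n(\lambda)<i)\le f_{\lambda,n}\Big(1-\frac1{2i}\Big)-f_{\lambda,n}(0)\le f_{\lambda,j}(s)-f_{\lambda,j}(0)\le\varepsilon.$$
The event $H_{n,i}=\{i\le Z_n(\lambda(n,i))\le Li\}\in\mathcal F_n$ therefore satisfies
$$\mathbb P(S_a\setminus H_{n,i})\le4\varepsilon.\tag{16}$$

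*Step 2: Borel–Cantelli.* Let $w_i=\mathbb P(X(a)>RLi)$. All sums below run over the pairs with $n\ge n_1$ and $c^n\le i\le d^n$. Each large $i$ occurs for a number of values of $n$ of order $\log i$. Since $\ell_1(a)=\infty$,
$$\Sigma_N:=\sum_{n\le N}\sum_iw_i\longrightarrow\infty.$$
By (16), the variable
$$\mathbf 1_{S_a}\,\Sigma_N^{-1}\sum_{n\le N}\sum_iw_i\mathbf 1_{H_{n,i}^c}$$
has mean at most $4\varepsilon$. It tends to $1$ on the event $S_a\cap\{\sum_{n,i}w_i\mathbf 1_{H_{n,i}}<\infty\}$. By Fatou's lemma, this event has probability at most $4\varepsilon$.

Order the pairs $(n,i)$ lexicographically. Given $\mathcal F_n$ and $(X_{n,i'})_{i'<i}$, the event
$$H_{n,i}\cap\{X_{n,i}(a)>RLi\}$$
has probability $w_i\mathbf 1_{H_{n,i}}$. By Lévy's conditional Borel–Cantelli lemma, infinitely many of these events occur a.s. on $\{\sum_{n,i}w_i\mathbf 1_{H_{n,i}}=\infty\}$. Each of them implies, for $\lambda=\lambda(n,i)$,
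$$Z_{n+1}(\lambda)\ge X_{n,i}(a)>RLi\ge RZ_n(\lambda).$$
Each $n$ has only finitely many admissible $i$. So the property in $(*)$ holds on $S_a$ outside an event of probability at most $4\varepsilon$. Letting $\varepsilon\downarrow0$ completes the proof. ∎

## References

1. S. Asmussen and H. Hering, *Branching Processes*, Birkhäuser, 1983.
2. J. D. Biggins, Uniform convergence of martingales in the branching random walk, *Ann. Probab.* 20 (1992), 137–151.
3. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
4. C. C. Heyde, Extension of a result of Seneta for the super-critical Galton–Watson process, *Ann. Math. Statist.* 41 (1970), 739–742.
5. H. Kesten and B. P. Stigum, A limit theorem for multidimensional Galton–Watson processes, *Ann. Math. Statist.* 37 (1966), 1211–1223.
6. R. Lyons, R. Pemantle and Y. Peres, Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes, *Ann. Probab.* 23 (1995), 1125–1138.
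7. C. Mailler and J.-F. Marckert, Parameterised branching processes: a functional version of Kesten & Stigum theorem, *Stochastic Process. Appl.* 152 (2022). Numbering refers to arXiv:2106.01426.
8. E. Seneta, On recent theorems concerning the supercritical Galton–Watson process, *Ann. Math. Statist.* 39 (1968), 2098–2102.
9. A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996.
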